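\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LB}{\underline{R}}
\newcommand{\NP}{\mathrm{NP}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Lower Bounds on the Bayesian Risk\\ that are Tight for Every Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper strengthens the lower bounds of Esposito, Vandenbroucque and Gastpar, which control the Bayesian risk through an information measure and the largest prior mass of a small ball. We use the mass of the balls containing the true parameter instead, and we let the reference measure depend on that parameter. The resulting bound holds for every loss. It implies the Sibson bound, the estimator-independent $\varphi$-divergence bounds and their recent Neyman--Pearson refinement, and it can exceed all of them by a factor of order $\sqrt n$ with $n$ samples. We then show that it is tight. For Gaussian observations and any power of the Euclidean loss, in any dimension and under any prior, $(1+\varepsilon)n$ samples suffice to attain the $n$-sample bound up to a factor depending only on $\varepsilon$ and the power. An analogous result holds for the Hellinger loss in models with bounded likelihood ratios. A relaxation of the bound gives a two-sided formula for the Bayesian risk that involves only the prior and the metric. For regular scalar models, including the classical Bernoulli and Gaussian examples, the bound recovers the exact leading constant.
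\end{abstract}

\tableofcontents

\section{Introduction}
We study how well a random parameter $W$ can be estimated from an observation $X$. Esposito, Vandenbroucque and Gastpar~\cite[Theorem~3]{EVG} proved that, for all $\alpha>1$ and $\rho>0$, the Bayesian risk satisfies
\begin{equation}\label{eq:EVG}
R_B\ge \rho\left(1-\exp\left(\frac{\alpha-1}{\alpha}\big(I_\alpha(W,X)+\log L_W(\rho)\big)\right)\right).
\end{equation}
Here $I_\alpha$ is Sibson's mutual information and $L_W(\rho)$ is the largest prior mass of a loss ball of radius $\rho$. They also gave a version for $\varphi$-divergences and compared the bounds produced by different information measures.

No choice of information measure makes such a bound tight in general. Suppose that $W$ is the bias of a coin, drawn from Jeffreys' prior, and that the loss is the absolute error. After $n$ tosses the risk is of order $n^{-1/2}$, whereas the whole family of bounds gives at most $\pi^2/(4n)$ (Section~\ref{sec:bern}). We therefore change two other ingredients:
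\begin{enumerate}
\item the small-ball probability is evaluated at the true parameter, and so moves inside the information measure;
\item the law of $X$ given $W=w$ is compared with a reference measure that depends on $w$, built from the parameters that no estimate can approximate together with $w$.
\end{enumerate}
The new bound is never worse than~\eqref{eq:EVG}, and it comes with a matching upper bound. Write $\LB(n)$ for its value with $n$ samples. For the mean of a Gaussian vector under the loss $\|w-\hat w\|^r$, we prove that for $0<\varepsilon\le1$,
\begin{equation}\label{eq:intro}
\frac1{12}\Big(\frac{\varepsilon}{200}\Big)^{r}R_B\big(\lceil(1+\varepsilon)n\rceil\big)\le\LB(n)\le R_B(n)
\end{equation}
for every $n$, every dimension and every prior. To our knowledge, no bound of small-ball type was known to have this property.

\subsection{Overview of the document}
\begin{itemize}
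\item Section~\ref{sec:prelim} introduces the information measures, the local small-ball probability and the observation models.
\item Section~\ref{sec:main} states the results:
\begin{itemize}
\item the general bound (Theorem~\ref{thm:main}), with its Sibson, Neyman--Pearson and Kullback--Leibler forms (Corollaries~\ref{cor:sibson}--\ref{cor:kl});
\item its tightness for every prior (Theorem~\ref{thm:tight});
\item a two-sided formula for the risk (Theorem~\ref{thm:gibbs});
\item exact asymptotic constants (Theorem~\ref{thm:exact}).
\end{itemize}
\item Section~\ref{sec:ex} treats the Bernoulli, noisy Bernoulli and Gaussian examples of~\cite{EVG}, together with two priors for which the earlier bounds have the wrong order.
\end{itemize}
Proofs and computations are in the appendices.

\subsection{Related Work}
Small-ball probabilities were combined with mutual information in~\cite{XR}, with $\varphi$-informativity in~\cite{CGZ}, and with Sibson's information in~\cite{EVG,EGI}. The strongest result we know in this line is Esposito's Neyman--Pearson metaconverse~\cite[Theorem~3.1]{E26}, which we use as the benchmark. Fano-type inequalities for transforms of the loss, or for a specified algorithm, appear in~\cite{BOS,Xu}.

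Theorem~\ref{thm:main} builds on two ideas from coding theory. The first is the reweighting of the prior in the converses of Kostina and Verd\'u~\cite[Section~III]{KV}. The second, due to Poor and Verd\'u~\cite{PV} for the $0$--$1$ loss, is to make the penalty term proportional to the error probability itself. Appendix~\ref{app:comp} makes the comparison precise.

Ratios of prior masses are a standard tool for upper bounds on Bayesian procedures~\cite{GGV,Birge}, and Zhang~\cite{Zhang} used them for both upper and lower bounds. Two-sided bounds under an arbitrary prior are known for \emph{cumulative} quantities. Haussler and Opper~\cite{HO}, and later Kolchinsky and Tracey~\cite{KT}, bound the mutual information through pairwise divergences. Zadik~\cite{Zadik} relates the Gaussian risk, integrated over the noise level and maximised over priors, to majorising measures. Theorem~\ref{thm:gibbs} is a counterpart of the bounds in~\cite{HO,KT} for the risk at a given sample size.

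\subsection{Problem Setting}\label{sec:setting}
The spaces $\W$, $\hat\W$ and $\X$ are standard Borel. The parameter $W\in\W$ has prior $\Pi$. Given $W=w$, the observation $X$ has law $P_w$, with a jointly measurable density $p_w(x)$ relative to a $\sigma$-finite measure $\mu$. We write $\E_w$ for expectation under $P_w$ and $p=\int p_w\,\Pi(dw)$ for the marginal density. For a measurable loss $\ell:\W\times\hat\W\to[0,\infty)$, the Bayesian risk is
\[
R_B=\inf_{\hat W}\E\,\ell(W,\hat W).
\]
The infimum is over estimators based on $X$, which may be randomised. We set
\[
S_\rho(\hat w)=\{w:\ell(w,\hat w)<\rho\},\qquad L_W(\rho)=\sup_{\hat w}\Pi(S_\rho(\hat w)).
\]
Logarithms are natural, $1/0=\infty$ and $0\cdot\infty=0$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Information Measures}
For $\alpha\in(1,\infty]$ let $\beta$ be the conjugate exponent, so that $1/\alpha+1/\beta=1$. Sibson's information is given by
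\[
e^{I_\alpha(W,X)/\beta}=\int\|p_\cdot(x)\|_{L^\alpha(\Pi)}\,\mu(dx),
\]
and $I_\infty$ is maximal leakage~\cite{EGI}. The metaconverse of~\cite{E26} states that every estimator satisfies $\PP(\ell(W,\hat W)\ge\rho)\ge b^{\NP}(\rho)$, where
\begin{equation}\label{eq:NP}
b^{\NP}(\rho)=1-\inf_Q\,\sup\Big\{\E\,\psi(W,X):\ 0\le\psi\le1,\ \int\psi\,d(\Pi\otimes Q)\le L_W(\rho)\Big\}
\end{equation}
and $Q$ ranges over probability measures on $\X$. We compare our results with its integrated form
\[
\LB^{\NP}=\int_0^\infty b^{\NP}(\rho)\,d\rho\ \ge\ \sup_{\rho>0}\rho\,b^{\NP}(\rho).
\]
This quantity dominates~\eqref{eq:EVG} and its $\varphi$-divergence analogues (Appendix~\ref{app:comp}).

Our bound is stated in terms of overlaps $\int\min\{p_w,f\}\,d\mu=1-\int(p_w-f)_+\,d\mu$, that is, in terms of hockey-stick divergences. The next lemma estimates the overlap with a mixture using only pairwise Kullback--Leibler divergences $D(\cdot\|\cdot)$.

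\begin{lemma}\label{lem:overlap}
For every $w$, every measurable $F\subseteq\W$, every $c\in[0,\infty]$ and every $\lambda>1$,
\[
\int\min\Big\{p_w,\ c\int_Fp_v\,\Pi(dv)\Big\}d\mu\ \ge\ \Big(1-\frac1\lambda\Big)\min\Big\{1,\ c\int_Fe^{-\lambda D(P_w\|P_v)}\,\Pi(dv)\Big\}.
\]
\end{lemma}
The proof is in Appendix~\ref{app:lemmas}.

\subsection{Local Small-Ball Probabilities}
\begin{definition}
The \emph{local small-ball probability} at $w$ is
\[
L(w,\rho)=\sup\{\Pi(S_\rho(\hat w)):\ w\in S_\rho(\hat w)\}\le L_W(\rho),
\]
with $\sup\emptyset=0$. Let $F_\rho(w)$ be the set of $v$ such that no $S_\rho(\hat w)$ contains both $v$ and $w$. The \emph{far mixture} at $w$ is
\[
f_{w,\rho}(x)=\int_{F_\rho(w)}p_v(x)\,\Pi(dv).
\]
A weight $g:\W\to[0,\infty]$ is \emph{$\rho$-admissible} if $\int_{S_\rho(\hat w)}g\,d\Pi\le1$ for every $\hat w$.
\end{definition}
The function $L$ and the relation $v\in F_\rho(w)$ are defined by projections of Borel sets. They are therefore universally measurable, and we integrate with respect to completed measures. The weight $1/L(\cdot,\rho)$ is $\rho$-admissible, because $L(w,\rho)\ge\Pi(S_\rho(\hat w))$ for every $w\in S_\rho(\hat w)$.

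\subsection{Metric Models}\label{sec:metric}
For the tightness results, $\W$ is a Borel subset of a complete separable metric space $(\hat\W,d)$, and $\ell=d^r$ for some $r>0$. Let $B(w,\delta)$ be the open ball in $\W$, and put $m(w,\delta)=\Pi(B(w,\delta))$. We restrict $\W$ to the support of $\Pi$, so that $m>0$. For a finite measure $\sigma$ on $\W$, write $|\sigma|$ for its mass and $p_\sigma=\int p_u\,\sigma(du)$. Two conditions, with constants $A,a>0$, link the metric to the observation:
\begin{itemize}
\item[(K$_A$)] $D(P_w\|P_v)\le A\,d(w,v)^2$ for all $w,v$.
\item[(S$_a$)] If $d(v,v')\ge2\delta$ and $\sigma,\sigma'$ are finite measures on $B(v,\delta)$ and $B(v',\delta)$ respectively, then
\[
\int\sqrt{p_\sigma p_{\sigma'}}\,d\mu\le\sqrt{|\sigma||\sigma'|}\;e^{-a(d(v,v')-2\delta)^2}.
\]
\end{itemize}
We consider two models in which $X=(X_1,\dots,X_n)$ is i.i.d.\ given $W$.
\begin{itemize}
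\item In the \emph{Gaussian model}, $\hat\W$ is a Euclidean space of any dimension and $X_i\sim\mathcal N(W,I)$.
\item In the \emph{density model}, $\W$ is a set of probability densities, $X_i$ has density $W$, and $d$ is the Hellinger distance, $d(w,v)^2=1-\int\sqrt{wv}$. The model is \emph{$\kappa$-bounded} if $0<w\le\kappa v$ for all $w,v\in\W$.
\end{itemize}
The following facts are classical; see~\cite[Chapter~16]{LeCam} for the separation of convex hulls. A proof is included in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:models}
The Gaussian model satisfies {\rm(K$_{n/2}$)} and {\rm(S$_{n/8}$)}. Every density model satisfies {\rm(S$_n$)}, and a $\kappa$-bounded one also satisfies {\rm(K$_{8\kappa n}$)}.
\end{lemma}

\section{Main Results: Lower Bounds on the Risk and their Tightness}\label{sec:main}
We begin with the general bound, which needs no metric.

\begin{theorem}\label{thm:main}
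In the setting of Section~\ref{sec:setting}, let $\rho>0$ and $\gamma\ge0$, let $q\ge0$ be $\mu$-integrable, and let $g$ be $\rho$-admissible. Every estimator satisfies
\begin{equation}\label{eq:main}
\PP\big(\ell(W,\hat W)\ge\rho\big)\ge\frac1{1+\gamma}\left(\iint\min\big\{p_w,\ g(w)\,(q+\gamma f_{w,\rho})\big\}\,d\mu\,\Pi(dw)-\int q\,d\mu\right).
\end{equation}
Let $b_0(\rho)$ be the supremum of the right-hand side over $q$ and $\gamma$ when $g=1/L(\cdot,\rho)$, and let $b(\rho)=\sup_{\rho'\ge\rho}b_0(\rho')$. Then
\begin{equation}\label{eq:LB}
R_B\ \ge\ \LB:=\int_0^\infty b(\rho)\,d\rho .
\end{equation}
\end{theorem}
The theorem and its corollaries are proved in Appendix~\ref{app:main}. The first corollary is the direct improvement of~\eqref{eq:EVG}.

\begin{corollary}\label{cor:sibson}
For $\alpha\in(1,\infty]$ define
\[
\Sigma_\alpha(\rho)=\int\big\|L(\cdot,\rho)^{1/\beta}\,p_\cdot(x)\big\|_{L^\alpha(\Pi)}\,\mu(dx).
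\]
Then
\[
R_B\ge\LB\ge\int_0^\infty\Big(1-\inf_{\alpha>1}\Sigma_\alpha(\rho)\Big)_+d\rho.
\]
\end{corollary}
The integrand is non-increasing, and $\Sigma_\alpha(\rho)\le(L_W(\rho)e^{I_\alpha(W,X)})^{1/\beta}$. Thus~\eqref{eq:EVG} and its maximal leakage limit follow by replacing $L$ with $L_W$ and keeping one rectangle under the graph.

\begin{corollary}\label{cor:NP}
For every $\rho>0$ we have $b(\rho)\ge b^{\NP}(\rho)$. Hence $\LB\ge\LB^{\NP}$.
\end{corollary}
Both corollaries use $\gamma=0$. Taking $q=0$ instead gives a bound from which nothing is subtracted, so it remains informative when the error probability is very small.

\begin{corollary}\label{cor:kl}
For all $\rho>0$ and $\lambda>1$,
\[
b(\rho)\ge\frac{\lambda-1}{2\lambda}\ \E\min\Big\{1,\ \frac1{L(W,\rho)}\int_{F_\rho(W)}e^{-\lambda D(P_W\|P_v)}\,\Pi(dv)\Big\}.
\]
\end{corollary}

\subsection{Tightness for Every Prior}
In the setting of Section~\ref{sec:metric}, define
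\[
T(\delta)=\iint\min\Big\{p_w,\ \frac1{m(w,\delta)}\int_{d(w,v)\ge\delta}p_v\,\Pi(dv)\Big\}\,d\mu\,\Pi(dw).
\]
For $\rho=(\delta/2)^r$, the triangle inequality gives $L(w,\rho)\le m(w,\delta)$ and $F_\rho(w)\supseteq\{v:d(w,v)\ge\delta\}$. The choice $q=0$, $\gamma=1$ in Theorem~\ref{thm:main} therefore yields
\begin{equation}\label{eq:T}
\PP\big(d(W,\hat W)\ge\delta/2\big)\ge\tfrac12T(\delta),\qquad \LB\ge2^{-r-1}\int_0^\infty r\delta^{r-1}T(\delta)\,d\delta .
\end{equation}
This one choice is already tight, at all radii simultaneously. We write $T_n$, $\LB(n)$ and $R_B(n)$ to display the sample size.

\begin{theorem}\label{thm:tight}
Let $\varepsilon\in(0,1]$, $n\ge1$ and $N=\lceil(1+\varepsilon)n\rceil$. Consider the Gaussian model or a $\kappa$-bounded density model, with an arbitrary prior. Let $W'$ be drawn from the posterior given $N$ samples. Then for all $\delta>0$,
\begin{equation}\label{eq:tighttail}
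\PP\big(d(W,W')\ge K\delta\big)\le6\,T_n(\delta),
\end{equation}
where $K=100/\varepsilon$ in the Gaussian model, and $K$ depends only on $\kappa$ and $\varepsilon$ in the density model. Consequently, for every $r>0$,
\begin{equation}\label{eq:tight}
\frac{R_B(N)}{12\,(2K)^r}\le\LB(n)\le R_B(n).
\end{equation}
\end{theorem}
The proof is in Appendix~\ref{app:tight}.

\begin{remark}[Rates and thresholds]
If doubling the sample size reduces the risk by at most a constant factor, then $\LB(n)$ is within a constant factor of $R_B(n)$. The theorem also covers risks that drop abruptly. Along any sequence of Gaussian problems, in which the prior, the dimension and $n$ may all vary, $\LB(n)\to0$ implies $R_B(\lceil(1+\varepsilon)n\rceil)\to0$ for every fixed $\varepsilon>0$. The bound therefore locates any sharp threshold for consistent estimation with the correct leading constant.
\end{remark}

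\begin{remark}[Scope]
The constants in~\eqref{eq:tight} are not optimised. We do not know whether $N$ can be replaced by $n$, and we do not claim tightness for losses unrelated to the metric of the model. For $\LB^{\NP}$ the conclusion is false, already in dimension one (Section~\ref{sec:spike}).
\end{remark}

\subsection{A Two-Sided Formula for the Risk}
At the price of a constant factor in the sample size, the observation can be removed from the bound. Given $W=w$, let $V_t$ have law proportional to $e^{-t\,d(w,v)^2}\Pi(dv)$, and set
\[
G_r(t)=\E\,d(W,V_t)^r=\int\frac{\int d(w,v)^r\,e^{-t\,d(w,v)^2}\,\Pi(dv)}{\int e^{-t\,d(w,v)^2}\,\Pi(dv)}\,\Pi(dw).
\]

\begin{theorem}\label{thm:gibbs}
In the setting of Section~\ref{sec:metric}, let the prior be arbitrary and let $\eta\in(0,1)$.
\begin{enumerate}
\item Assume {\rm(K$_A$)} and put $t_+=A/(1-\eta)^2$. Then $T(\delta)\ge\eta\,\PP(d(W,V_{t_+})\ge\delta/\sqrt\eta)$ for all $\delta>0$, and
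\[
R_B\ge\LB\ge\frac\eta2\Big(\frac{\sqrt\eta}2\Big)^rG_r(t_+).
\]
\item Assume {\rm(S$_a$)} and put $t_-=(1-\eta)^2a$. Then a posterior draw $W'$ satisfies $\PP(d(W,W')\ge6\delta/\eta)\le3\,\PP(d(W,V_{t_-})\ge\delta)$ for all $\delta>0$, and
\[
R_B\le3\Big(\frac6\eta\Big)^rG_r(t_-).
\]
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:gibbs}. Both parts apply to any density model in which the one-sample Kullback--Leibler divergence is at most a constant times $d^2$. In the Gaussian model, $r=2$ and $\eta=1/2$ give the following bounds on the minimum mean-square error, for every prior in every dimension:
\begin{equation}\label{eq:mmse}
\tfrac1{32}\,G_2(2n)\le\operatorname{mmse}(n)\le432\,G_2(n/32).
\end{equation}
As $\eta\to0$, the arguments $t_+$ and $t_-$ tend to $n/2$ and $n/8$. Neither value can be improved.

\begin{proposition}\label{prop:opt}
Fix $r,c>0$ and consider the Gaussian model on $\R$. If $c<1/2$, the infimum of $R_B(n)/G_r(cn)$ over two-point priors is zero. If $c>1/8$, its supremum is infinite.
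\end{proposition}

\begin{remark}
Let $\Phi(t)=-\E\log\int e^{-t\|W-v\|^2}\Pi(dv)$. In the Gaussian model the bounds of~\cite{HO,KT} read $\Phi(n/8)\le I(W;X)\le\Phi(n/2)$. For bounded priors $\Phi'=G_2$, while the derivative of $I(W;X)$ in the signal-to-noise ratio $n$ is $\operatorname{mmse}(n)/2$~\cite{GSV}. Theorem~\ref{thm:gibbs} thus compares the derivatives, which inequalities between the functions alone do not permit.
\end{remark}

\subsection{Exact Asymptotic Constants}
In smooth scalar problems, optimising over $q$ removes the constant factors as well.

\begin{theorem}\label{thm:exact}
Let $\W\subseteq\hat\W=\R$ and $\ell(w,\hat w)=|w-\hat w|^r$. Let $\Pi$ have a Lebesgue density that is continuous $\Pi$-almost everywhere. Suppose there are statistics $\theta_n$ and a positive function $s$ such that, in probability, $\theta_n\to W$ and the total variation distance between the posterior law of $\sqrt n(W-\theta_n)$ and $\mathcal N(0,s(W)^2)$ tends to zero. Then, with $Z\sim\mathcal N(0,1)$,
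\[
\liminf_{n\to\infty}n^{r/2}\,\LB(n)\ge\E|Z|^r\cdot\E\,s(W)^r .
\]
In particular, if the right-hand side is finite and is the limit of $n^{r/2}\E|W-\theta_n|^r$, then $\LB(n)/R_B(n)\to1$.
\end{theorem}
The proof is in Appendix~\ref{app:exact}. The hypothesis on the posterior is the conclusion of the Bernstein--von Mises theorem~\cite[Section~10.2]{vdV}. It holds, with $s^{-2}$ the Fisher information, provided that at $\Pi$-almost every $w$ the model is differentiable in quadratic mean with positive information, $w$ can be tested uniformly consistently against the complement of any neighbourhood, and $\theta_n$ is asymptotically efficient.

\section{Examples of application}\label{sec:ex}
Unless stated otherwise, the loss is $|w-\hat w|$. In the first three models the Bernstein--von Mises theorem applies, with $\theta_n$ the unbiased affine function of the sample mean. Since $n\E(W-\theta_n)^2$ is bounded, the central limit theorem gives $\sqrt n\,\E|W-\theta_n|\to\sqrt{2/\pi}\,\E s(W)$. By Theorem~\ref{thm:exact},
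\begin{equation}\label{eq:sharp}
\LB(n)\sim R_B(n)\sim\sqrt{\frac2{\pi n}}\ \E\,s(W).
\end{equation}
The upper estimates on $\LB^{\NP}$ below are derived in Appendix~\ref{app:ex}.

\subsection{Bernoulli Bias}\label{sec:bern}
Let $X_i\sim\mathrm{Ber}(W)$, so that $s(w)=\sqrt{w(1-w)}$. For the uniform prior, $\E s(W)=\pi/8$ and
\[
\LB(n)\sim R_B(n)\sim\sqrt{\frac{\pi}{32n}}\approx\frac{0.313}{\sqrt n}.
\]
The closed-form maximal leakage bound of~\cite{EVG} is $1/(16+8\sqrt{\pi n/2})$, or about $0.100/\sqrt n$ for large $n$. For this prior the local and global small-ball probabilities coincide, so localisation plays no role in the gain.

For Jeffreys' prior $\mathrm{Beta}(\frac12,\frac12)$, localisation changes the rate. Here $\E s(W)=1/\pi$, and
\begin{equation}\label{eq:jeffreys}
\LB(n)\sim R_B(n)\sim\sqrt{\frac2{\pi^3n}},\qquad\text{whereas}\qquad\LB^{\NP}(n)\le\frac{\pi^2}{4n}.
\end{equation}

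\subsection{Noisy Bernoulli Bias}
Suppose that each toss is flipped independently with probability $\tau<1/2$ before it is observed, and put $\tilde W=\tau+(1-2\tau)W$. For either prior above, \eqref{eq:sharp} gives the exact asymptotic cost of the noise:
\[
\LB(n)\sim R_B(n)\sim\sqrt{\frac2{\pi n}}\ \frac{\E\sqrt{\tilde W(1-\tilde W)}}{1-2\tau}.
\]

\subsection{Gaussian prior with Gaussian noise}
Let $W\sim\mathcal N(0,1)$ and $X_i\sim\mathcal N(W,1)$. Then
\begin{equation}\label{eq:gauss}
\lim_{n\to\infty}\frac{\LB(n)}{R_B(n)}=1,\qquad\text{whereas}\qquad\limsup_{n\to\infty}\frac{\LB^{\NP}(n)}{R_B(n)}\le\frac1{\sqrt2}.
\end{equation}
Gaussian priors also illustrate~\eqref{eq:mmse}. If the coordinates of $W$ are independent with variances $\sigma_j^2$, Gaussian conjugacy gives
\[
G_2(t)=\sum_j\left(\frac{\sigma_j^2}{1+2t\sigma_j^2}+\frac{\sigma_j^2}{(1+2t\sigma_j^2)^2}\right),\qquad \operatorname{mmse}(n)=\sum_j\frac{\sigma_j^2}{1+n\sigma_j^2}.
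\]

\subsection{Spike-and-slab prior with Gaussian noise}\label{sec:spike}
Let $\Pi=\frac12\delta_0+\frac12\mathcal N(0,1)$ and $X_i\sim\mathcal N(W,1)$. The Gaussian component alone gives $R_B(n)\ge(2\pi(n+1))^{-1/2}$. Theorem~\ref{thm:tight} then shows that $\LB(n)$ has the correct order $n^{-1/2}$. On the other hand, the atom forces $L_W(\rho)\ge1/2$, and
\begin{equation}\label{eq:spike}
\LB^{\NP}(n)=o(n^{-1/2}).
\end{equation}
Hence no inequality $R_B(Cn)\le C\,\LB^{\NP}(n)$ holds with a constant $C$.

\appendix
\section{Comparison with similar approaches}\label{app:comp}
\paragraph{Bounds based on $L_W$.} We recall from~\cite{E26} why~\eqref{eq:NP} dominates them. Suppose that $l=L_W(\rho)\in(0,1)$ and fix $Q$. An optimal test in~\eqref{eq:NP} can be taken to have size exactly $l$. Its power $u\ge l$ satisfies $b^{\NP}(\rho)\ge1-u$, and data processing gives
\[
l\,\varphi\Big(\frac ul\Big)+(1-l)\,\varphi\Big(\frac{1-u}{1-l}\Big)\le D_\varphi(P_{WX}\|\Pi\otimes Q).
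\]
This is the inequality inverted in~\cite{CGZ}. Taking $Q=P_X$ and replacing either value of $\varphi$ by $\inf\varphi=-\varphi^\star(0)$ gives the estimator-independent forms of~\cite[Theorem~4]{EVG}. Taking $\varphi(y)=y^\alpha-1$ and optimising over $Q$ gives~\eqref{eq:EVG}.

The papers~\cite{XR,EVG} also allow conditioning on an auxiliary variable. That device can be applied to any lower bound, including Theorem~\ref{thm:main}. Our comparisons concern the unconditional statements.

\paragraph{The converses of Kostina--Verd\'u and Poor--Verd\'u.} The case $\gamma=0$ of~\eqref{eq:main} is the dual form of the list-decoding converse of~\cite[Section~III-B]{KV}, with list measure $g\Pi$. In that case our contribution is the explicit weight $1/L$ and its analysis. For a discrete parameter under the $0$--$1$ loss, the case $q=0$ implies the bound of~\cite{PV}.

For general losses the term $\gamma f_{w,\rho}$ cannot be reproduced by a better choice of $g$ and $q$. To see this, let $X=(i,j)$ be uniform on $\{1,\dots,M\}^2$, and let $W$ equal $(0,i)$ or $(1,j)$ with equal probability. The task is to guess the first coordinate of $W$ under the $0$--$1$ loss, and $\rho=1$. Then $L\equiv1/2$ and $f_{w,1}\equiv z:=1/(2M^2)$, while $p_w$ takes the values $0$ and $1/M$. With $q=0$ and $\gamma=M$, the bound~\eqref{eq:main} equals $1/(M+1)$.

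Now let $\gamma=0$ and let $g$ be any admissible weight. Put $\nu_i=g(0,i)/(2M)$ and $\nu'_j=g(1,j)/(2M)$, so that each sequence sums to at most one. The point $x=(i,j)$ contributes
\[
\min\{z,\nu_iq(x)\}+\min\{z,\nu'_jq(x)\}-q(x).
\]
This is non-positive if $\nu_i+\nu_j'\le1$. Otherwise it is at most $z(\nu_i+\nu'_j-1)/\max\{\nu_i,\nu'_j\}\le2z\nu_i\nu'_j$. Summing over $x$ shows that the fully optimised bound with $\gamma=0$ is at most $1/M^2$.

\section{Proofs for Sections~\ref{sec:prelim} and~\ref{sec:main}}
\subsection{Proofs of Lemmas~\ref{lem:overlap} and~\ref{lem:models}}\label{app:lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
We first show that, if $D=D(P_w\|P_v)<\infty$, then
\begin{equation}\label{eq:pair}
\int\min\{p_w,e^{\lambda D}p_v\}\,d\mu\ge1-1/\lambda .
\end{equation}
(Related comparisons of the two divergences appear in~\cite{SV}.) The case $D=0$ is trivial, so let $u=\lambda D>0$. Put $\chi(y)=y+e^{-y}-1\ge0$. For $z\ge0$,
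\[
\chi(u+z)-u(1-e^{-z})=z-1+(u+e^{-u})e^{-z}\ge\chi(z)\ge0.
\]
Hence $u(1-e^{u-y})_+\le\chi(y)$ for all real $y$. The variable $Y=\log(p_w/p_v)(X)$ satisfies $\E_w\chi(Y)\le D$. The left-hand side of~\eqref{eq:pair} equals $1-\E_w(1-e^{u-Y})_+$, which is therefore at least $1-D/u$.

Now write $D_v=D(P_w\|P_v)$ and $\zeta=\int_Fe^{-\lambda D_v}\Pi(dv)$. We may assume $\zeta>0$. Let $\sigma(dv)=\zeta^{-1}\mathbf 1_F(v)e^{-\lambda D_v}\Pi(dv)$, a probability measure under which $D_v<\infty$ almost surely. By concavity of the minimum,
\begin{align*}
\min\Big\{p_w,\ c\int_Fp_v\,\Pi(dv)\Big\}&\ge\min\Big\{p_w,\ c\zeta\int e^{\lambda D_v}p_v\,\sigma(dv)\Big\}\\
&\ge\min\{1,c\zeta\}\int\min\{p_w,e^{\lambda D_v}p_v\}\,\sigma(dv).
\end{align*}
Integrate with respect to $\mu$ and apply~\eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:models}]
Put $\Delta=d(v,v')-2\delta\ge0$.

In the Gaussian model $D(P_w\|P_v)=n\|w-v\|^2/2$. Let $Y$ be the component of $\bar X-(v+v')/2$ in the direction of $v'-v$, where $\bar X$ is the sample mean. It is Gaussian with variance $1/n$. Its mean is at most $-\Delta/2$ for parameters in $B(v,\delta)$, and at least $\Delta/2$ for parameters in $B(v',\delta)$. For $\psi=e^{n\Delta Y/2}$ this gives
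\[
\int\psi p_\sigma\,d\mu\le|\sigma|e^{-n\Delta^2/8},\qquad\int\psi^{-1}p_{\sigma'}\,d\mu\le|\sigma'|e^{-n\Delta^2/8}.
\]
The Cauchy--Schwarz inequality yields (S$_{n/8}$).

In the density model, Hellinger balls of densities are convex. For one sample, the normalised mixtures are therefore at distance at least $\Delta$, so $\int\sqrt{p_\sigma p_{\sigma'}}\le(1-\Delta^2)\sqrt{|\sigma||\sigma'|}$. For $n$ samples, fix $x_1,\dots,x_{n-1}$ and apply this inequality in the variable $x_n$ to the measures $\prod_{i<n}u(x_i)\,\sigma(du)$ and $\prod_{i<n}u(x_i)\,\sigma'(du)$. Induction gives the factor $(1-\Delta^2)^n\le e^{-n\Delta^2}$.

Finally, in a $\kappa$-bounded model,
\begin{equation}\label{eq:chi}
\int\frac{(w-u)^2}u=\int(\sqrt w-\sqrt u)^2\big(1+\sqrt{w/u}\big)^2\le8\kappa\,d(w,u)^2 .
\end{equation}
The Kullback--Leibler divergence is at most the $\chi^2$-divergence and is additive over samples. This gives (K$_{8\kappa n}$).
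\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}\label{app:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By conditioning on the estimator's random seed, we may assume $\hat W=\phi(X)$. Let $e=\PP(\ell(W,\hat W)\ge\rho)$. Bound the minimum in~\eqref{eq:main} by its second entry when $w\in S_\rho(\phi(x))$, and by its first entry otherwise. The double integral is then at most
\begin{equation}\label{eq:split}
e+\int q(x)\int_{S_\rho(\phi(x))}g\,d\Pi\,\mu(dx)+\gamma\int\!\!\int_{S_\rho(\phi(x))}g(w)f_{w,\rho}(x)\,\Pi(dw)\,\mu(dx).
\end{equation}
The second term is at most $\int q\,d\mu$ by admissibility. The relation $v\in F_\rho(w)$ is symmetric, so by Tonelli's theorem the third term equals
\[
\gamma\iint p_v(x)\left(\int_{S_\rho(\phi(x))\cap F_\rho(v)}g\,d\Pi\right)\mu(dx)\,\Pi(dv).
\]
The bracket is at most one. If $v\in S_\rho(\phi(x))$, its domain of integration is empty. Hence the third term is at most $\gamma e$, and~\eqref{eq:split} is at most $(1+\gamma)e+\int q\,d\mu$. This proves~\eqref{eq:main}.

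Tail probabilities are non-increasing, so $\PP(\ell(W,\hat W)\ge\rho)\ge b(\rho)$. Integration over $\rho$ gives~\eqref{eq:LB}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sibson}]
Since $b\ge0$, it suffices to show that $b(\rho)\ge1-\Sigma_\alpha(\rho)$ when $\Sigma_\alpha(\rho)<\infty$. Let $H_0(x)$ be the norm in the definition of $\Sigma_\alpha$, and let $H\ge H_0$ be positive and integrable. Take $\gamma=0$ and $q=H/\beta$.

For $\alpha<\infty$, Young's inequality gives $\min\{y,z\}\ge y-\alpha^{-1}y^\alpha(\beta z)^{1-\alpha}$ for $y\ge0$ and $z\in(0,\infty]$. Therefore
\[
\int\min\Big\{p_w,\frac{H}{\beta L(w,\rho)}\Big\}\Pi(dw)\ge p-\frac{H_0^\alpha H^{1-\alpha}}\alpha\ge p-\frac H\alpha .
\]
For $\alpha=\infty$ the minimum equals $p_w$ almost everywhere. In both cases $b(\rho)\ge1-\int H\,d\mu$. Let $H$ decrease to $H_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NP}]
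Let $l=L_W(\rho)$. If $l=0$, then $g\equiv\infty$, and positive functions $q$ with arbitrarily small integral give $b(\rho)=1$. Otherwise fix $Q$, and let $q_0$ be the density of its $\mu$-absolutely continuous part. By the Neyman--Pearson lemma, one minus the supremum in~\eqref{eq:NP} equals
\[
\sup_{c\ge0}\Big(\iint\min\{p_w,cq_0\}\,d\mu\,\Pi(dw)-cl\Big).
\]
Take $\gamma=0$ and $q=clq_0$. Then $q/L(w,\rho)\ge cq_0$ and $\int q\,d\mu\le cl$, so the last display is at most $b(\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kl}]
Take $q=0$ and $\gamma=1$, and apply Lemma~\ref{lem:overlap} with $F=F_\rho(w)$ and $c=1/L(w,\rho)$.
\end{proof}

\subsection{An upper bound for posterior sampling}
The upper bounds in Theorems~\ref{thm:tight} and~\ref{thm:gibbs} both rest on the next lemma. It uses the exchangeability of the parameter and a posterior draw, and needs no assumption on covering numbers.

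\begin{lemma}\label{lem:post}
Assume {\rm(S$_a$)}, and let $J\ge3$ and $\delta>0$. Let $W'$ be drawn from the posterior, independently of $W$ given $X$. Then
\[
\PP\big(d(W,W')\ge(J+3)\delta\big)\le\E\min\{2,\Gamma(W)\},
\]
where
\[
\Gamma(w)=\frac1{m(w,\delta)}\int_{d(w,v)\ge J\delta}e^{-a(d(w,v)-3\delta)^2}\,\Pi(dv).
\]
\end{lemma}

\begin{proof}
Drop $\delta$ from the notation for $m$ and $B$, and let $\mathcal G=\{\Gamma\le2\}$. Both $W$ and $W'$ have law $\Pi$, so at least one of them lies outside $\mathcal G$ with probability at most $2\Pi(\mathcal G^c)$. It remains to prove that
\begin{equation}\label{eq:good}
\PP\big(d(W,W')\ge(J+3)\delta,\ W\in\mathcal G,\ W'\in\mathcal G\big)\le\int_{\mathcal G}\Gamma\,d\Pi .
\end{equation}

Given $(W,W')$, draw $V\sim\Pi(\cdot\mid B(W))$ and $V'\sim\Pi(\cdot\mid B(W'))$ independently. The event in~\eqref{eq:good} implies $d(V,V')\ge(J+1)\delta$. The pair $(W,W')$ has density $\int p_wp_{w'}/p\,d\mu$ with respect to $\Pi\otimes\Pi$. Hence the law of $(V,V')$, restricted to the event $\{W,W'\in\mathcal G\}$, has density
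\[
\int\frac{y_v\,y_{v'}}p\,d\mu,\qquad\text{where}\quad y_v=\int_{B(v)\cap\mathcal G}\frac{p_w}{m(w)}\,\Pi(dw).
\]
Let $\sigma_v(dw)=\mathbf 1_{B(v)\cap\mathcal G}(w)\,m(w)^{-2}\,\Pi(dw)$. By the Cauchy--Schwarz inequality, $y_v^2\le p\,p_{\sigma_v}$. For $d(v,v')\ge2\delta$, condition (S$_a$) therefore bounds the density by
\[
\int\sqrt{p_{\sigma_v}p_{\sigma_{v'}}}\,d\mu\le\frac{|\sigma_v|+|\sigma_{v'}|}2\,e^{-a(d(v,v')-2\delta)^2}.
\]
This also holds, trivially, if one of the masses is infinite. By symmetry in $(v,v')$ and Tonelli's theorem, the left-hand side of~\eqref{eq:good} is at most
\[
\int_{\mathcal G}\frac{\Pi(dw)}{m(w)^2}\int_{B(w)}\Pi(dv)\int_{d(v,v')\ge(J+1)\delta}e^{-a(d(v,v')-2\delta)^2}\,\Pi(dv').
\]
On this domain $d(w,v')\ge J\delta$ and $d(v,v')-2\delta\ge d(w,v')-3\delta\ge0$. The innermost integral is thus at most $m(w)\Gamma(w)$. The integral over $v$ contributes another factor $m(w)$, and~\eqref{eq:good} follows.
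\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}\label{app:tight}
Let $X$ denote the first $n$ samples, with density $p_w>0$, and let $X'$ denote the other $N-n\ge\varepsilon n$ samples. By Lemma~\ref{lem:models}, $X$ satisfies (K$_A$) and $X'$ satisfies (S$_a$), with the values in the following table. The table also fixes two constants $k$ and $J$.
\[
\begin{array}{l|cccc}
&A&a&k&J\\\hline
\text{Gaussian}&n/2&\varepsilon n/8&96/\varepsilon&96/\varepsilon\\
\kappa\text{-bounded}&8\kappa n&\varepsilon n&72\kappa/\varepsilon&16k\kappa^{k/2}
\end{array}
\]
In both rows $k\ge2$, $J\ge6$ and
\begin{equation}\label{eq:slack}
ka/4-2n\ge2A.
\end{equation}

\paragraph{Step 1: a moment bound.} We claim that
\begin{equation}\label{eq:moment}
\E_v\big[(p_w/p_u)^k\big]\le e^{2n\,d(w,v)^2}\qquad\text{whenever }d(w,u)\le d(w,v)/J.
\end{equation}
In the Gaussian model $k=J$, and the logarithm of the left-hand side is
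\[
nk\langle w-u,v-w\rangle+\frac{nk(k+1)}2\|w-u\|^2\le n\Big(1+\frac{k+1}{2k}\Big)\|w-v\|^2\le2n\|w-v\|^2 .
\]
In the density model, put $y=w/u\le\kappa$. Taylor's formula gives
\[
y^k\le1+k(y-1)+\tfrac12k^2\kappa^{k-2}(y-1)^2.
\]
By~\eqref{eq:chi} and the Cauchy--Schwarz inequality,
\[
\int v(y-1)=\int\frac{(v-u)(w-u)}u\le8\kappa\,d(v,u)\,d(w,u),\qquad\int v(y-1)^2\le8\kappa^2d(w,u)^2 .
\]
Since $d(v,u)\le2d(w,v)$, it follows that
\[
\int vy^k\le1+\Big(\frac{16k\kappa}J+\frac{4k^2\kappa^k}{J^2}\Big)d(w,v)^2\le1+2d(w,v)^2 .
\]
Taking the $n$-th power proves~\eqref{eq:moment}.

\paragraph{Step 2: conditioning on the first samples.} Apply Lemma~\ref{lem:post} conditionally on $X=x$, with the posterior given $x$ as the prior and $X'$ as the observation. For $d(w,v)\ge J\delta$ we have $d(w,v)-3\delta\ge d(w,v)/2$. Averaging over $x$ gives
\begin{equation}\label{eq:cond}
\PP\big(d(W,W')\ge(J+3)\delta\big)\le\E\min\{2,U(W,X)\},
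\end{equation}
where, with $m=m(w,\delta)$,
\[
U(w,x)=\frac1m\int_{d(w,v)\ge J\delta}\Lambda\,e^{-a\,d(w,v)^2/4}\,\frac{p_v(x)}{p_w(x)}\,\Pi(dv),\qquad\Lambda=\frac{m\,p_w(x)}{\int_{B(w,\delta)}p_u(x)\,\Pi(du)}.
\]

\paragraph{Step 3: removing $\Lambda$.} Fix $w$. The inequality $z\le1+z^k$, applied to $z=\Lambda e^{-a\,d(w,v)^2/4}$, gives $U\le U_1+U_2$, where
\[
U_1=\frac1m\int_{d(w,v)\ge\delta}\frac{p_v}{p_w}\,\Pi(dv),\qquad U_2=\frac1m\int_{d(w,v)\ge J\delta}\Lambda^ke^{-ka\,d(w,v)^2/4}\,\frac{p_v}{p_w}\,\Pi(dv).
\]
By Jensen's inequality, $\Lambda^k\le m^{-1}\int_{B(w,\delta)}(p_w/p_u)^k\,\Pi(du)$. So~\eqref{eq:moment} gives $\E_v\Lambda^k\le e^{2n\,d(w,v)^2}$ when $d(w,v)\ge J\delta$. Together with~\eqref{eq:slack}, this yields
\[
\E_wU_2\le\frac1m\int_{d(w,v)\ge\delta}e^{-2A\,d(w,v)^2}\,\Pi(dv).
\]
Lemma~\ref{lem:overlap} with $\lambda=2$, combined with (K$_A$), now shows that $\min\{1,\E_wU_2\}\le2\,\E_w\min\{1,U_1\}$. Therefore
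\[
\E_w\min\{2,U\}\le2\,\E_w\min\{1,U_1\}+2\min\{1,\E_wU_2\}\le6\,\E_w\min\{1,U_1\}.
\]
The $\Pi$-average of $\E_w\min\{1,U_1\}$ is $T_n(\delta)$. Hence~\eqref{eq:cond} proves~\eqref{eq:tighttail} for any $K\ge J+3$. In the Gaussian model, $J+3\le100/\varepsilon$.

Finally, $W'$ is an estimator based on $N$ samples. By~\eqref{eq:T},
\[
R_B(N)\le\E\,d(W,W')^r\le6K^r\int_0^\infty r\delta^{r-1}T_n(\delta)\,d\delta\le12(2K)^r\,\LB(n),
\]
which is~\eqref{eq:tight}.\qed

\subsection{Proofs of Theorem~\ref{thm:gibbs} and Proposition~\ref{prop:opt}}\label{app:gibbs}
\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
For part 1, put $t=t_+$ and $\lambda=1/(1-\eta)$. Then $1-1/\lambda=\eta$ and $\lambda A=(1-\eta)t$. If $d(w,v)\ge\delta/\sqrt\eta$, then
\[
e^{-t\,d(w,v)^2}\le e^{-t\delta^2}e^{-\lambda A\,d(w,v)^2}.
\]
Also $\int e^{-t\,d(w,v)^2}\Pi(dv)\ge e^{-t\delta^2}m(w,\delta)$. Dividing,
\[
\PP\big(d(W,V_t)\ge\delta/\sqrt\eta\ \big|\ W=w\big)\le\min\Big\{1,\ \frac1{m(w,\delta)}\int_{d(w,v)\ge\delta}e^{-\lambda A\,d(w,v)^2}\,\Pi(dv)\Big\}.
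\]
By (K$_A$) and Lemma~\ref{lem:overlap}, the $\Pi$-average of the right-hand side is at most $T(\delta)/\eta$. Substituting this in~\eqref{eq:T} gives the bound on $\LB$.

For part 2, apply Lemma~\ref{lem:post} with $J=3/\eta$, so that $J+3\le6/\eta$. If $d(w,v)\ge J\delta$, then $a(d(w,v)-3\delta)^2\ge t_-d(w,v)^2$. Let $\tau(w)=\PP(d(W,V_{t_-})\ge\delta\mid W=w)$. Then
\[
\Gamma(w)\le\frac{\int_{d(w,v)\ge\delta}e^{-t_-d(w,v)^2}\,\Pi(dv)}{\int_{d(w,v)<\delta}e^{-t_-d(w,v)^2}\,\Pi(dv)}=\frac{\tau(w)}{1-\tau(w)}.
\]
Since $\min\{2,\tau/(1-\tau)\}\le3\tau$, the tail bound follows. Integrating it against $r\delta^{r-1}d\delta$ gives the bound on $R_B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
By sufficiency and scaling, we may take $n=1$. We use priors on $\{0,\Delta\}$ and let $\Delta\to\infty$.

Suppose that $c<1/2$. Choose $c'$ and $\theta\in(0,1)$ with $c<c'<\theta^2/2$, and give the point $\Delta$ mass $\xi=e^{-c'\Delta^2}$. Given $W=\Delta$, we have $V_c=0$ with probability tending to one. Hence $G_r(c)\ge(1-o(1))\,\xi\Delta^r$. The estimator $\Delta\mathbf 1\{X>\theta\Delta\}$ has risk at most
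\[
\Delta^r\big(e^{-\theta^2\Delta^2/2}+\xi e^{-(1-\theta)^2\Delta^2/2}\big)=o(\xi\Delta^r).
\]

Suppose that $c>1/8$, and use equal masses. Then $G_r(c)\le\Delta^re^{-c\Delta^2}$. The best test between the two points errs with probability $\PP(Z\ge\Delta/2)$, where $Z\sim\mathcal N(0,1)$. Hence $R_B\ge(\Delta/2)^re^{-(1+o(1))\Delta^2/8}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}
Let $\omega$ be the prior density, let $h_n$ be the posterior density of $\sqrt n(W-\theta_n)$, and let $h$ be the density of $\mathcal N(0,s(W)^2)$. Write $b_n$ for the function $b$ with $n$ samples. Fix $y>0$ and put $\rho_n=(y/\sqrt n)^r$. Define
\[
\nu_n(u)=\frac{\omega(w)}{\sqrt n\,L(w,\rho_n)}\quad\text{at }w=\theta_n+\frac u{\sqrt n},\qquad \Psi_n=\sup_{c\in\mathbb Q\cap[0,1]}\Big(\int\min\{h_n,c\nu_n\}\,du-c\Big)\ge0 .
\]
In Theorem~\ref{thm:main} take $\gamma=0$ and $q(x)=c(x)p(x)$, where $c(x)$ is a measurable choice of a nearly optimal rational. This gives $b_n(\rho_n)\ge\E\Psi_n$.

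Every subsequence has a further subsequence along which both convergences in the hypothesis hold almost surely. We work along such a subsequence. Almost surely, $\omega$ is positive and continuous at $W$. Moreover,
\[
L(w,\rho_n)\le\frac{2y}{\sqrt n}\sup_{|v-w|<2y/\sqrt n}\omega(v).
\]
Hence $\liminf\nu_n(u)\ge1/(2y)$ for every $u$. Since $h_n\to h$ in $L^1$, Fatou's lemma gives
\[
\liminf\Psi_n\ge\int\min\Big\{h,\frac c{2y}\Big\}du-c
\]
for every rational $c\in[0,1]$, and by continuity for every real $c\in[0,1]$. At $c=2y\,h(y)\le1$ the right-hand side equals $\int_{|u|\ge y}h\,du$.

Applying Fatou's lemma to the expectation, we conclude that along the full sequence
\[
\liminf_{n\to\infty} b_n(\rho_n)\ge\PP(s(W)|Z|\ge y),
\]
with $Z$ independent of $W$. Finally, $n^{r/2}\LB(n)=\int_0^\infty ry^{r-1}b_n((y/\sqrt n)^r)\,dy$, and Fatou's lemma in $y$ proves the first assertion. The second follows from $\LB(n)\le R_B(n)\le\E|W-\theta_n|^r$.\qed

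\section{Computations for Section~\ref{sec:ex}}\label{app:ex}
Suppose that $\Pi(C_x)\le L_W(\rho)$ for every $x$. Then the test $\mathbf 1\{w\in C_x\}$ is feasible in~\eqref{eq:NP} for every $Q$, so
\begin{equation}\label{eq:list}
b^{\NP}(\rho)\le\PP(W\notin C_X).
\end{equation}
In particular, if the prior has a continuous distribution function $F$, then
\begin{equation}\label{eq:cdf}
b^{\NP}(\rho)\le\PP\big(|F(W)-F(\bar X)|>L_W(\rho)/2\big).
\end{equation}

\subsection{Jeffreys' prior}
Here $F(w)=\frac2\pi\arcsin\sqrt w$. For $\rho>1/2$ we have $L_W(\rho)=1$ and $b^{\NP}(\rho)=0$. For $\rho\le1/2$ we have $L_W(\rho)\ge F(2\rho)\ge\frac2\pi\sqrt{2\rho}$. Put $\Theta=\arcsin\sqrt W-\arcsin\sqrt{\bar X}$. Then~\eqref{eq:cdf} gives $b^{\NP}(\rho)\le\PP(2\Theta^2>\rho)$, and so $\LB^{\NP}\le2\E\Theta^2$. Since $|\Theta|\le\pi/2$,
\[
\frac8{\pi^2}\Theta^2\le4\sin^2\frac\Theta2=\big(\sqrt W-\sqrt{\bar X}\big)^2+\big(\sqrt{1-W}-\sqrt{1-\bar X}\big)^2\le\frac{(W-\bar X)^2}{W(1-W)}.
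\]
The last expression has mean $1/n$, which proves the bound on $\LB^{\NP}$ in~\eqref{eq:jeffreys}.

\subsection{Gaussian and spike-and-slab priors}
In both cases $Z=\sqrt n(\bar X-W)$ is standard normal and independent of $W$. The metaconverse, applied to the estimator $\bar X$, gives $b^{\NP}(y/\sqrt n)\le\PP(|Z|\ge y)$. This is an integrable majorant, so we may take upper limits inside the integral
\[
\sqrt n\,\LB^{\NP}(n)=\int_0^\infty b^{\NP}(y/\sqrt n)\,dy.
\]

For the standard Gaussian prior, $\sqrt n\,L_W(y/\sqrt n)/2\to y/\sqrt{2\pi}$. Also, $\sqrt n\,|F(\bar X)-F(W)|$ converges in law to $e^{-W^2/2}|Z|/\sqrt{2\pi}$. By~\eqref{eq:cdf},
\[
\limsup_{n\to\infty}\sqrt n\,\LB^{\NP}(n)\le\E\big[e^{-W^2/2}|Z|\big]=\frac1{\sqrt2}\sqrt{\frac2\pi}.
\]
Together with~\eqref{eq:sharp}, this proves~\eqref{eq:gauss}.

For the spike-and-slab prior, let $C_x=\{0\}$ if $|\bar x|\le n^{-1/4}$, and let $C_x=\R\setminus\{0\}$ otherwise. Both sets have prior mass $1/2\le L_W(\rho)$, and $\PP(W\notin C_X)\to0$. By~\eqref{eq:list} the integrand above tends to zero for every $y$, which proves~\eqref{eq:spike}.

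\end{document}
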